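\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{On non-equivalent projections of a linear set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Lb}{{\mathbb L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\maketitle

\begin{abstract}
Let $t=5$ or $t>6$, and let $L$ be a linear set of pseudoregulus type on a
line of $\PG(t-1,q^t)$. Csajb\'ok and Zanella proved that $L$ is the
projection, from one center, of two canonical subgeometries which are not
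equivalent under the stabilizer of that center. We give a short proof of this
theorem for every prime power $q$. A collineation between the two
configurations would give three polynomials with $g^{q^s+1}=f^{q^s}h$, and the
degrees of the two sides differ modulo $q^2$. The only tool is the bound on
the number of roots of a polynomial. We also include a concise proof of the
characterization, due to the same authors, of the linear sets whose projecting
configurations are all equivalent.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power, $t\ge2$, and let $V$ be an $n$-dimensional vector
space over $\F_{q^t}$, with projective space
$\Sigma^*=\PG_{q^t}(V)=\PG(n-1,q^t)$. An $\F_q$-subspace $U$ of $V$ defines
the \emph{linear set}
\[
\cB(U)=\{\la u\ra_{q^t}\colon u\in U\setminus\{0\}\}
\]
of \emph{rank} $\dim_{\F_q}U$. By a \emph{collineation} we mean a map induced
by a semilinear bijection. In projective dimension at least two this is the
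usual notion, by the Fundamental Theorem of Projective Geometry.

\begin{definition}
A \emph{canonical subgeometry} of $\Sigma^*$ is a set $\Sigma=\cB(W)$, where
$W$ is the $\F_q$-span of a basis of $V$. A \emph{projecting configuration}
$(\Sigma,\Gamma,\Lambda)$ consists of a canonical subgeometry and two
complementary subspaces of $\Sigma^*$, the \emph{center} $\Gamma$ and the
\emph{axis} $\Lambda$, with $\Gamma\cap\Sigma=\emptyset$. Its
\emph{projection} is
\[
p_{\,\Gamma,\,\Lambda}(\Sigma)=\{\la\Gamma,P\ra\cap\Lambda\colon P\in\Sigma\}.
\]
\end{definition}

Lunardon and Polverino \cite{LuPo} showed that these projections are exactly
the linear sets of rank $n$ spanning $\Lambda$. For two configurations
$(\Sigma_i,\Gamma_i,\Lambda_i)$ with projections $L_i$, $i=1,2$, consider the
following conditions.
\begin{enumerate}[(i)]
\item Some collineation $\Lambda_1\to\Lambda_2$ maps $L_1$ onto $L_2$; that
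is, $L_1$ and $L_2$ are \emph{equivalent}.
\item Some collineation of $\Sigma^*$ maps $\Sigma_1$ onto $\Sigma_2$ and
$\Gamma_1$ onto $\Gamma_2$.
\end{enumerate}
In \cite[Theorem 3]{LaVa} they were stated to be equivalent, provided that
the $L_i$ are not linear sets of rank less than $n$. Csajb\'ok and Zanella
disproved $(i)\Rightarrow(ii)$ by the following result on linear sets of
pseudoregulus type (see Definition \ref{d:pseudo}).

\begin{theorem}[{\cite[Corollary 4.6]{CsZa}}]
\label{t:main}
Assume $t=5$ or $t>6$, and let $L$ be a linear set of pseudoregulus type on a
line $\ell$ of $\Sigma^*=\PG(t-1,q^t)$. Then $L$ is the projection of two
configurations $(\Sigma_1,\Gamma,\ell)$ and $(\Sigma_2,\Gamma,\ell)$ such
that no collineation of $\Sigma^*$ fixing $\Gamma$ maps $\Sigma_1$ onto
$\Sigma_2$.
\end{theorem}

Our aim is a simpler proof of Theorem \ref{t:main}. Section \ref{s:pseudo}
recalls the examples of \cite{CsZa}, and Section \ref{s:degree} contains the
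new argument. Section \ref{s:char} deals with the linear sets for which
$(i)\Rightarrow(ii)$ is true. No result of the cited papers is used in the
proofs. The next two subsections describe the smallest case and the earlier
approaches.

\subsection{}

In $\PG(4,q^5)$, with coordinates $X_0,\ldots,X_4$, let $\Gamma$ be the plane
$X_0=X_1=0$, and let $\Sigma_1$ and $\Sigma_2$ consist of the points
\[
\la(x,x^q,x^{q^2},x^{q^3},x^{q^4})\ra_{q^5}
\quad\mbox{and}\quad
\la(y,y^{q^2},y^q,y^{q^3},y^{q^4})\ra_{q^5},
\]
respectively. A projectivity sends the first point to
$\la(f_0(x),\ldots,f_4(x))\ra_{q^5}$, where the $f_i$ are independent linear
combinations of $x,x^q,\ldots,x^{q^4}$. If it fixes $\Gamma$, then $f_0$ and
$f_1$ have degree $1$ or $q$, while $q^2$ divides $\deg f_4$. Now $\Sigma_2$
lies on the hypersurface $X_1^{q^2+1}=X_0^{q^2}X_4$. Hence, if $\Sigma_1$ is
mapped onto $\Sigma_2$, then
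\[
f_1^{q^2+1}=f_0^{q^2}f_4
\]
on $\F_{q^5}$. Both sides have degree less than $q^5$, so they are the same
polynomial. But $q^2$ divides the degree on the right and not the one on the
left.

\subsection{}

The proof in \cite{CsZa} examines the coefficients of a norm equation to show
that a $2\times2$ block of the matrix is diagonal or antidiagonal. In each
case it obtains a power map of $\PG(t-1,q)$, which is excluded through the
description of the multipliers of Singer difference sets. A second proof
there relies on the study in \cite{LaShZa} of the subspaces on a hypersurface
of degree $t$.

Two shorter proofs can be assembled from later work. In the first, one lifts
the collineation to a semilinear map between the underlying $\F_q$-spaces, as
in \cite[Section 5]{CsZa} and \cite[Section 5.2]{CsMaPo}, and then compares
coefficients of linearized polynomials. The comparison amounts to the
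inequivalence of two generalized Gabidulin codes \cite[Section 4]{LuTrZh}. In
the second, one introduces a generator $\sigma$ of the group fixing a
subgeometry pointwise, shows that it commutes with the stabilizer of the
subgeometry, and computes the invariant $\dim(\Gamma\cap\Gamma^\sigma)$ for
both configurations. This computation is in
\cite[Theorem 2.3 and Remark 2.4]{CsZa2}. The invariant was developed in
\cite{ZaZu}; see also \cite[Section 3]{GrGuLoTr} and, for codes,
\cite{NePuHo}. This second route is the shortest known to us.

Each of these two proofs consists of a structural result on the collineations
between subgeometries, followed by a brief computation. The gain of the proof
below is that the structural step disappears. It needs no lifting, no
auxiliary collineation and no invariant, and the non-existence argument does
not even use that the two point sets are subgeometries.

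We take from \cite{CsZa} the examples, the reduction to a projectivity, and
the idea of substituting rows of its matrix in an equation satisfied by
$\Sigma_2$ and counting roots. What we have not found elsewhere is the use of
equation \eqref{e:hyp}, which involves a third row and reduces the problem to
a comparison of degrees.

\section{Subgeometries projecting onto a linear set of pseudoregulus type}
\label{s:pseudo}

In this section and the next, $t\ge3$ and $\Sigma^*=\PG(t-1,q^t)$ has
coordinates $X_0,\ldots,X_{t-1}$. We fix the complementary subspaces
\[
\Gamma\colon X_0=X_1=0,\qquad \Lambda\colon X_2=\cdots=X_{t-1}=0.
\]

\begin{definition}[\cite{LuMaPoTr,DoDu}]
\label{d:pseudo}
A subset of a line over $\F_{q^t}$ is a \emph{linear set of pseudoregulus
type} if it is the image under a projectivity of
\[
\Lb=\{\la(x,x^q,0,\ldots,0)\ra_{q^t}\colon x\in\F_{q^t}^*\}\subset\Lambda.
\]
\end{definition}

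\begin{definition}[\cite{CsZa}]
For a permutation $\pi$ of $\{0,1,\ldots,t-1\}$ put
\[
W_\pi=\{(y^{q^{\pi(0)}},y^{q^{\pi(1)}},\ldots,y^{q^{\pi(t-1)}})\colon
y\in\F_{q^t}\},\qquad \Sigma_\pi=\cB(W_\pi).
\]
The \emph{step} of $\pi$ is the integer $s$ with $1\le s\le t-1$ and
$s\equiv\pi(1)-\pi(0)\pmod t$.
\end{definition}

\begin{proposition}
\label{p:config}
The set $\Sigma_\pi$ is a canonical subgeometry disjoint from $\Gamma$. If
the step $s$ of $\pi$ is coprime to $t$, then
$p_{\,\Gamma,\,\Lambda}(\Sigma_\pi)=\Lb$.
\end{proposition}

\begin{proof}
The $\F_q$-space $W_\pi$ has dimension $t$. It lies in no hyperplane, because
a non-zero polynomial $\sum_i a_iT^{q^{\pi(i)}}$ has at most $q^{t-1}$ roots.
So $\Sigma_\pi$ is a canonical subgeometry. It misses $\Gamma$, since its
points have no zero coordinate. Its projection consists of the points
$\la(1,z^{q^s-1},0,\ldots,0)\ra_{q^t}$, where $z=y^{q^{\pi(0)}}$ ranges over
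$\F_{q^t}^*$. If $\gcd(s,t)=1$, then $\gcd(q^s-1,q^t-1)=q-1$, so in the cyclic
group $\F_{q^t}^*$ the $(q^s-1)$-th powers are precisely the $(q-1)$-th
powers.
\end{proof}

\section{Non-equivalence of the projecting configurations}
\label{s:degree}

The next theorem contains \cite[Theorem 4.5]{CsZa}, which is its ``only if''
part for steps coprime to $t$.

\begin{theorem}
\label{t:degree}
Let $\pi$ have step $s$. A collineation $\phi$ of $\Sigma^*$ with
$\Gamma^\phi=\Gamma$ and $\Sigma_{id}^\phi=\Sigma_\pi$ exists if and only if
$s\in\{1,t-1\}$.
\end{theorem}

\begin{proof}
Suppose that $\phi$ exists and $2\le s\le t-2$. A field automorphism applied
to all coordinates fixes $\Gamma$ and $\Sigma_{id}$, so we may assume that
$\phi$ is given by a matrix $(m_{ij})\in\GL(t,q^t)$, acting on column
vectors. Put
\[
f_i(T)=\sum_{j=0}^{t-1}m_{ij}T^{q^j},\qquad i=0,1,\ldots,t-1.
\]
These polynomials are linearly independent. Since $\Gamma^\phi=\Gamma$, the
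first two of them span $\la T,T^q\ra_{q^t}$, so the others lie outside this
space. Thus
\begin{equation}
\label{e:deg}
\deg f_0,\ \deg f_1\in\{1,q\},\qquad q^2\mid\deg f_i\quad\mbox{for } i\ge2.
\end{equation}

Let $Q=q^s$, and let $k\ne1$ be the index with
$\pi(k)\equiv\pi(1)+s\pmod t$. The coordinates $X_0,X_1,X_k$ of a point of
$\Sigma_\pi$ are proportional to $z,z^Q,z^{Q^2}$ for some $z$, so they
satisfy the homogeneous equation
\begin{equation}
\label{e:hyp}
X_1^{Q+1}=X_0^QX_k.
\end{equation}
As $\Sigma_{id}^\phi=\Sigma_\pi$, the polynomial $f_1^{Q+1}-f_0^Qf_k$ vanishes
on $\F_{q^t}^*$. It is also divisible by $T^2$, which makes at least $q^t+1$
roots, counted with multiplicity. Its degree is at most
$qQ+q^{t-1}\le 2q^{t-1}\le q^t$. Therefore
\begin{equation}
\label{e:id}
f_1^{Q+1}=f_0^Qf_k\qquad\mbox{in }\F_{q^t}[T].
\end{equation}
Since $q^2\mid Q$, taking degrees gives $\deg f_1\equiv\deg f_k\pmod{q^2}$.
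By \eqref{e:deg} this forces $k=0$. Then \eqref{e:id} reads
$f_1^{Q+1}=f_0^{Q+1}$, so $f_1$ is a scalar multiple of $f_0$, a
contradiction.

Conversely, let $s\in\{1,t-1\}$. Replacing $y$ by $y^{q^c}$ adds $c$ to all
values of $\pi$ modulo $t$ and does not change $\Sigma_\pi$. So we may assume
$\{\pi(0),\pi(1)\}=\{0,1\}$. Then
$(X_0,\ldots,X_{t-1})\mapsto(X_{\pi(0)},\ldots,X_{\pi(t-1)})$ fixes $\Gamma$
and maps $\Sigma_{id}$ onto $\Sigma_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A projectivity between two lines of $\Sigma^*$ extends to $\Sigma^*$, so we
may assume $\ell=\Lambda$ and $L=\Lb$. Take $s=2$ if $t$ is odd. Otherwise
$t=4m$ or $t=4m+2$ with $m\ge2$, and we take $s=2m-1$; then $s$ is odd and
$t-2s\in\{2,4\}$. In all cases $\gcd(s,t)=1$ and $2\le s\le t-2$. Choose
$\pi$ with step $s$. By Proposition \ref{p:config} and Theorem
\ref{t:degree}, $\Sigma_1=\Sigma_{id}$ and $\Sigma_2=\Sigma_\pi$ have the
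required properties.
\end{proof}

The set $\Lb$ has $(q^t-1)/(q-1)$ points, more than any linear set of rank
less than $t$. Hence these examples satisfy the rank hypothesis of
\cite[Theorem 3]{LaVa}.

\section{Linear sets with equivalent projecting configurations}
\label{s:char}

This section is not needed for Theorem \ref{t:main}. It proves the
characterization in \cite[Theorems 5.1 and 5.5]{CsZa}. The constructions are
those of \cite{CsZa}, which in part follow \cite{BoPo}. We shorten the lifting
step by the standard argument with a projective frame.

Let $\Sigma^*=\PG_{q^t}(V)=\PG(n-1,q^t)$. For $i=1,2$ let
$(\Sigma_i,\Gamma_i,\Lambda_i)$ be a projecting configuration, and write
\[
\Sigma_i=\cB(W_i),\qquad \Gamma_i=\PG_{q^t}(Z_i),\qquad
\Lambda_i=\PG_{q^t}(R_i),
\]
where $W_i$ is the $\F_q$-span of a basis of $V$. Let $p_i\colon V\to R_i$ be
the linear projection with kernel $Z_i$. It maps $W_i$ bijectively onto an
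$\F_q$-subspace $U_i$ of $R_i$, and the projection of the configuration is
$\cB(U_i)$.

\begin{proposition}
\label{p:lift}
Condition (ii) holds if and only if $g(U_1)=U_2$ for some
$\F_{q^t}$-semilinear bijection $g\colon R_1\to R_2$.
\end{proposition}

\begin{proof}
Fix an $\F_q$-basis $w_1,\ldots,w_n$ of $W_1$. Every $\F_q$-basis of $W_1$ or
of $W_2$ is an $\F_{q^t}$-basis of $V$.

Given $g$, define $w_j'\in W_2$ by $p_2(w_j')=g(p_1(w_j))$. These vectors form
an $\F_q$-basis of $W_2$. Let $f$ be the semilinear bijection of $V$ with the
same field automorphism as $g$ and with $f(w_j)=w_j'$ for all $j$. Then
$f(W_1)=W_2$ and $p_2\circ f=g\circ p_1$. Comparing kernels gives
$f(Z_1)=Z_2$, so (ii) holds.

Conversely, let $f$ induce a collineation as in (ii). After multiplying $f$ by
a scalar we have $f(w_1+\cdots+w_n)\in W_2$. Write $f(w_j)=\lambda_jw_j'$ with
$\lambda_j\in\F_{q^t}^*$ and $w_j'\in W_2$. The $w_j'$ are
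$\F_{q^t}$-independent, so they form an $\F_q$-basis of $W_2$, and
$\sum_j\lambda_jw_j'\in W_2$ gives $\lambda_j\in\F_q$ for all $j$. Thus
$f(W_1)=W_2$. Since $f(Z_1)=Z_2$, there is a semilinear bijection
$g\colon R_1\to R_2$ with $g\circ p_1=p_2\circ f$, and then $g(U_1)=U_2$.
\end{proof}

Now let $L$ be a linear set of rank $n$ spanning the subspace
$\Lambda=\PG_{q^t}(R)$ of $\Sigma^*$, where $\dim R\ge2$. Consider the
following condition on $(L,n)$.
\begin{itemize}
\item[(A)] The $n$-dimensional $\F_q$-subspaces $U$ of $R$ with $\cB(U)=L$
all lie in one orbit of the group of $\F_{q^t}$-semilinear bijections of $R$.
\end{itemize}

\begin{remark}
In \cite{CsZa}, condition (A) is phrased with the collineations of $\PG_q(R)$
which preserve the Desarguesian spread and induce a collineation of $\Lambda$.
The two versions agree. Every $\F_{q^t}$-semilinear bijection of $R$ gives
such a collineation. Conversely, such a collineation comes from an additive
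bijection $g$ of $R$ permuting the one-dimensional $\F_{q^t}$-subspaces. For
$a\in\F_{q^t}$ and $v\ne0$ write $g(av)=c_a(v)g(v)$. If $u,v$ are
$\F_{q^t}$-independent, then so are $g(u),g(v)$, and additivity gives
$c_a(u)=c_a(u+v)=c_a(v)$. As $\dim R\ge2$, each $c_a$ is constant. The map
$a\mapsto c_a$ is additive and multiplicative with $c_1=1$, so $g$ is
$\F_{q^t}$-semilinear.
\end{remark}

\begin{theorem}[{\cite[Theorems 5.1 and 5.5]{CsZa}}]
If $(L,n)$ satisfies (A), then (ii) holds for any two configurations in
$\Sigma^*$ whose projections are equivalent to $L$. Otherwise, for every
complement $\Gamma$ of $\Lambda$, there are two configurations
$(\Sigma_1,\Gamma,\Lambda)$ and $(\Sigma_2,\Gamma,\Lambda)$ with projection
$L$ for which (ii) fails.
\end{theorem}

\begin{proof}
Assume (A), and take two configurations with projections equivalent to $L$.
There are semilinear bijections $h_i\colon R_i\to R$ with $\cB(h_i(U_i))=L$.
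By (A), a semilinear bijection $h$ of $R$ maps $h_1(U_1)$ onto $h_2(U_2)$.
Apply Proposition \ref{p:lift} with $g=h_2^{-1}\circ h\circ h_1$.

Now assume that (A) fails. Let $r=\dim R$ and
$\Gamma=\PG_{q^t}(\la z_{r+1},\ldots,z_n\ra_{q^t})$. Any $n$-dimensional
$\F_q$-subspace $U$ with $\cB(U)=L$ spans $R$, so it has an $\F_q$-basis
$u_1,\ldots,u_n$ whose first $r$ vectors form an $\F_{q^t}$-basis of $R$. Then
\[
u_1,\ \ldots,\ u_r,\ u_{r+1}+z_{r+1},\ \ldots,\ u_n+z_n
\]
is a basis of $V$, and its $\F_q$-span $W$ projects bijectively onto $U$.
Hence $(\cB(W),\Gamma,\Lambda)$ is a configuration with projection $L$. Carry
out this construction for two subspaces $U$ in different orbits. By
Proposition \ref{p:lift}, the resulting configurations do not satisfy (ii).
\end{proof}

\end{document}
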